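\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\un}{\mathbf{1}}

\title{A short proof of the spectral estimate on the amplitude\\
of the first Dirichlet eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a birth and death process absorbed at $0$, with an entrance
boundary at infinity, and let $\varphi$ be its first Dirichlet eigenvector.
Diaconis and Miclo bounded $\sup\varphi/\inf\varphi$ by a product over the
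Dirichlet eigenvalues. We obtain their theorem directly from the min-max
principle, by taking the tails of $\varphi$ as test functions. The argument
needs neither the laws of hitting times nor an approximation by finite chains.
\end{abstract}

\section{Introduction}

An absorbing Markov process conditioned on survival can be compared with an
ergodic process, its Doob transform by the first Dirichlet eigenvector
$\varphi$. By \cite{DM1}, their total variation distances to their respective
limits agree up to a factor $2a_\varphi$, where
\[
a_\varphi:=\frac{\sup\varphi}{\inf\varphi}
\]
is the \emph{amplitude} of $\varphi$ over the non-absorbing states. Diaconis
and Miclo \cite{DM2} estimated $a_\varphi$ in terms of the spectrum. This note
gives a short and self-contained proof of their theorem.

\medskip
Here is the setting. Positive birth and death rates $b_x,d_x$ are given for
$x\in\NN:=\{1,2,\dots\}$, and $0$ is absorbing. Functions on $\NN$ are real
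valued and always extended by $f(0):=0$. The generator acts by
\[
K[f](x):=b_x\bigl(f(x+1)-f(x)\bigr)+d_x\bigl(f(x-1)-f(x)\bigr),
\qquad x\in\NN .
\]
Define $\pi_1:=1$ and $\pi_{x+1}:=\pi_xb_x/d_{x+1}$. We assume that $\infty$
is an entrance boundary:
\begin{equation}\label{entrance}
\sum_{x\geq1}\frac1{\pi_xb_x}\sum_{y=1}^{x}\pi_y=+\infty,
\qquad
\sum_{x\geq1}\frac1{\pi_xb_x}\sum_{y>x}\pi_y<+\infty .
\end{equation}
The measure $\pi$ is then finite; its normalization plays no role. On the
space $\cF$ of finitely supported functions, $-K$ is symmetric and
non-negative in $\LL^2(\pi)$, and we keep the same symbol for its Friedrichs
extension. As will be checked below, its spectrum consists of simple
eigenvalues $0<\lambda_0<\lambda_1<\cdots$. Let $\varphi$ be an eigenvector
for $\lambda_0$. Let $\lambda_0'$ be the first eigenvalue of the operator
constructed in the same way on $\{2,3,\dots\}$, with the Dirichlet condition
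placed at $1$.

\begin{theo}[{\cite[Theorem 4]{DM2}}]\label{main}
Under \eqref{entrance}, we have $\lambda_0'>\lambda_0$ and
$\sum_{n\geq0}1/\lambda_n<+\infty$, so that
\[
P:=\Bigl(1-\frac{\lambda_0}{\lambda_0'}\Bigr)
\prod_{n\geq1}\Bigl(1-\frac{\lambda_0}{\lambda_n}\Bigr)>0 .
\]
For a suitable choice of sign, $\varphi$ is strictly increasing on $\ZZ_+$.
It is bounded, and
\[
a_\varphi=\frac{\lim_{x\to\infty}\varphi(x)}{\varphi(1)}\leq\frac1P .
\]
\end{theo}

The proof in \cite{DM2} starts with finite chains. There the ratios of
$\varphi$ are exponential moments of hitting times (Jacka and Roberts
\cite{JR}), which are controlled by Miclo's description of reversible
absorption times \cite{Mi2}. The passage to $\NN$ uses the convergence of the
eigenvalues of reflected chains (Gong, Mao and Zhang \cite{GMZ}), a
summability theorem of Mao \cite{Mao} and a compactness argument for the
eigenvectors. One could instead start from the product formula of \cite{GMZ}
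for the Laplace transform of the time of descent from infinity, which is the
closest earlier result. That formula rests in turn on the passage time theorem
of Karlin and McGregor \cite{KM} and on the same convergence of eigenvalues.

None of these results is used here. We observe that the tails
$\varphi\un_{[x,\infty)}$ are orthogonal for the quadratic form of
$-K-\lambda_0$, while their increments form a triangular array. A ratio of two
finite determinants is therefore bounded by a telescoping product, and the
min-max principle gives the theorem. The only other tool is the spectral
theorem for a positive operator of finite trace.

The orthogonality is an instance of the classical ground state representation.
See Frank, Simon and Weidl \cite{FSW} for its discrete version and its use in
comparing eigenvalues. The preliminary facts are known as well, and are
reproved in a few lines: see Chen \cite[Proposition 1.3]{Chen} for the form
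domain, \cite{Mao,GMZ} for the value of $\sum_n1/\lambda_n$, and Miclo
\cite{Mi1} for the variational approach to monotonicity.

\medskip
Our argument bypasses the finite estimate from which Theorem \ref{main} was
deduced in \cite{DM2}. Since that estimate is not limited to birth and death
chains, we also give it a separate short proof.

\begin{pro}[{\cite[Proposition 3]{DM2}}]\label{finite}
Let $K$ be an irreducible and reversible subMarkovian generator on a set $S$
with $N\geq2$ points, such that $O:=\{y\in S: K[\un](y)<0\}$ is not empty. Let
$\lambda_0<\lambda_1\leq\dots\leq\lambda_{N-1}$ be the eigenvalues of $-K$ and
$\varphi$ a positive eigenvector for $\lambda_0$. Let $\lambda_0'$ be the
minimum over $y\in O$ of the first eigenvalue of the submatrix of $-K$ indexed
by $S\setminus\{y\}$. Then
\[
a_\varphi\leq\Bigl(1-\frac{\lambda_0}{\lambda_0'}\Bigr)^{-1}
\prod_{n=1}^{N-1}\Bigl(1-\frac{\lambda_0}{\lambda_n}\Bigr)^{-1}.
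\]
\end{pro}

The qualitative assertions of Theorem \ref{main} are obtained in Section
\ref{var} and the bound in Section \ref{tails}. Section \ref{compl}, on which
the theorem does not depend, contains the proof of Proposition \ref{finite}
and an example.

\section{Variational interpretation of $\varphi$}\label{var}

This section identifies the quadratic form of $-K$ and deduces the basic
properties of the spectrum and of $\varphi$.

\medskip
Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and
the norm of $\LL^2(\pi)$. Put $c_x:=\pi_xd_x$, so that $c_{x+1}=\pi_xb_x$.
Since $\pi$ is finite, \eqref{entrance} gives
\begin{equation}\label{entrance2}
\sum_{x\geq1}\frac1{c_x}=+\infty,
\qquad
T:=\sum_{x\geq1}\frac1{c_x}\sum_{y\geq x}\pi_y<+\infty .
\end{equation}
With $\nabla f(x):=f(x)-f(x-1)$, let
\[
\cE(f,g):=\sum_{x\geq1}c_x\nabla f(x)\nabla g(x),\qquad
\cE(f):=\cE(f,f),\qquad
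\cD:=\{f:\cE(f)<+\infty\}.
\]
Summation by parts gives $\cE(f,g)=\langle-K[f],g\rangle$ for $f,g\in\cF$.
The map $f\mapsto(\sqrt{c_x}\,\nabla f(x))_{x\geq1}$ identifies $(\cD,\cE)$
with the Hilbert space $\ell^2(\NN)$. In particular, the functions
$e_x:=c_x^{-1/2}\un_{[x,\infty)}$ form an orthonormal basis of $\cD$.

\begin{lem}\label{form}
The closed form of $-K$ is $\cE$, with domain $\cD$. The spectrum of $-K$
consists of simple positive eigenvalues and $\sum_{n\geq0}1/\lambda_n=T$. No
eigenvector vanishes at $1$.
\end{lem}

\begin{proof}
We have $\sum_x\|e_x\|^2=T$. So for $f=\sum_x\alpha_xe_x\in\cD$,
\[
\|f\|\leq\sum_x|\alpha_x|\,\|e_x\|\leq\sqrt{T\,\cE(f)} .
\]
Thus the inclusion $J:\cD\to\LL^2(\pi)$ is well defined and bounded, and
$J^*J$ is a positive injective operator on $\cD$ of trace $T$.

Suppose that $h\in\cD$ is $\cE$-orthogonal to $\cF$. Testing against each
$\un_{\{x\}}$ shows that $c_x\nabla h(x)$ is a constant $\alpha$. Then
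$\cE(h)=\alpha^2\sum_x1/c_x$, so $h=0$ by \eqref{entrance2}. Hence $\cF$ is
dense in $\cD$, which proves the first assertion. The equation
$-K[f]=\lambda f$ therefore means that $f\in\cD$ and
\begin{equation}\label{weak}
\forall\,g\in\cD,\qquad \cE(f,g)=\lambda\langle f,g\rangle,
\end{equation}
that is, $f=\lambda J^*Jf$. By the spectral theorem, the eigenvectors of
$J^*J$ span a dense subspace of $\cD$, hence of $\LL^2(\pi)$, and its
eigenvalues $1/\lambda_n$ are positive and add up to $T$.

Finally, \eqref{weak} with $g=\un_{\{x\}}$ is a three-term recurrence. As
$f(0)=0$, it determines $f$ from $f(1)$. So the eigenvalues are simple and no
eigenvector vanishes at $1$.
\end{proof}

The min-max principle now reads
\begin{equation}\label{minmax}
\lambda_n=\min_{\substack{V\subset\cD\\ \dim V=n+1}}\
\max_{f\in V\setminus\{0\}}\frac{\cE(f)}{\|f\|^2},
\qquad\qquad
\lambda_0'=\min_{\substack{f\in\cD\setminus\{0\}\\ f(1)=0}}
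\frac{\cE(f)}{\|f\|^2},
\end{equation}
where the second formula comes from Lemma \ref{form} applied on
$\{2,3,\dots\}$. The minimizers of $\cE(f)/\|f\|^2$ over $\cD\setminus\{0\}$
are the non-zero multiples of $\varphi$. Choose the sign of $\varphi$ so that
$\varphi(1)>0$.

\begin{lem}\label{mono}
We have $\lambda_0'>\lambda_0$, and $\varphi$ is strictly increasing on
$\ZZ_+$.
\end{lem}

\begin{proof}
A minimizer for $\lambda_0'$ vanishes at $1$, so it is not a multiple of
$\varphi$, and $\lambda_0'>\lambda_0$.

The function $\psi(x):=\sum_{y=1}^x|\nabla\varphi(y)|$ satisfies
$\cE(\psi)=\cE(\varphi)$ and $\psi\geq|\varphi|$, so it is a minimizer for
$\lambda_0$. Since $\psi(1)=\varphi(1)$, we get $\varphi=\psi>0$ on $\NN$.
Taking $g=\un_{[x,\infty)}$ in \eqref{weak} then gives
$c_x\nabla\varphi(x)=\lambda_0\sum_{y\geq x}\pi_y\varphi(y)>0$.
\end{proof}

\section{Test function and determinant arguments}\label{tails}

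The bound on $a_\varphi$ is obtained by computing one ratio of determinants in
two different bases.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{form} and \ref{mono}, all the factors of $P$ lie in $(0,1)$ and
$P>0$. It only remains to show that $\varphi(1)/\varphi(N)\geq P$ for every
$N\geq2$. Fix $N$ and set
\[
\cQ(f,g):=\cE(f,g)-\lambda_0\langle f,g\rangle,
\qquad
f_x:=\varphi\un_{[x,\infty)}\quad(2\leq x\leq N).
\]
The $f_x$ form a basis of a subspace $W\subset\cD$ of dimension $N-1$, whose
elements vanish at $1$. Consider
\[
R:=\frac{\det\bigl(\cQ(f_x,f_y)\bigr)_{2\leq x,y\leq N}}
        {\det\bigl(\cE(f_x,f_y)\bigr)_{2\leq x,y\leq N}} .
\]

The matrix in the numerator is diagonal. Indeed, let $x\leq y$. The functions
$f_x-\varphi$ and $f_y$ have disjoint supports. Moreover,
$\nabla(f_x-\varphi)$ equals $\varphi(x-1)$ at $x$ and vanishes to the right
of $x$, while $\nabla f_y$ equals $\varphi(y)$ at $y$ and vanishes to the left
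of $y$. Since $\cQ(\varphi,\cdot)=0$ by \eqref{weak},
\[
\cQ(f_x,f_y)=\cQ(f_x-\varphi,f_y)=
\begin{cases}
c_x\varphi(x-1)\varphi(x)&\text{if }x=y,\\
0&\text{if }x<y.
\end{cases}
\]

For the denominator, apply the Gram--Schmidt procedure for $\cE$, without
normalization, in the order $f_N,f_{N-1},\dots,f_2$. The determinant equals
$\prod_x\cE(h_x)$, where $h_x-f_x$ is a linear combination of
$f_{x+1},\dots,f_N$. Thus $\nabla h_x(x)=\varphi(x)$ and
$\cE(h_x)\geq c_x\varphi(x)^2$. It follows that
\begin{equation}\label{upper}
R\leq\prod_{x=2}^N\frac{c_x\varphi(x-1)\varphi(x)}{c_x\varphi(x)^2}
=\frac{\varphi(1)}{\varphi(N)} .
\end{equation}

A change of basis of $W$ multiplies both determinants by the same number.
Choose a basis $g_0,\dots,g_{N-2}$ which is orthonormal in $\LL^2(\pi)$ and
orthogonal for $\cE$, ordered so that $\theta_n:=\cE(g_n)$ is non-decreasing.
In \eqref{minmax}, the choice $V=\operatorname{span}(g_0,\dots,g_n)$ gives
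$\theta_n\geq\lambda_n$, and $g_0(1)=0$ gives $\theta_0\geq\lambda_0'$. Hence
\[
R=\prod_{n=0}^{N-2}\Bigl(1-\frac{\lambda_0}{\theta_n}\Bigr)
\geq\Bigl(1-\frac{\lambda_0}{\lambda_0'}\Bigr)
\prod_{n=1}^{N-2}\Bigl(1-\frac{\lambda_0}{\lambda_n}\Bigr)\geq P .
\]
Together with \eqref{upper}, this proves the theorem.
\end{proof}

\section{Some complements}\label{compl}

On a general finite graph, the tails of $\varphi$ can be replaced by the
classical expansion of cofactors along paths. The resulting inequality
\eqref{cof} can also be read from the law of the running time of Wilson's
algorithm, for which see Marchal \cite{Mar} and Avena and Gaudilli\`ere
\cite{AG}.

\begin{proof}[Proof of Proposition \ref{finite}]
For $U\subset S$, let $\Delta_U(\lambda)$ be the determinant of the submatrix
of $-K-\lambda$ indexed by $U$, with $\Delta_\emptyset:=1$. By reversibility,
the principal submatrices of $-K$ have all their eigenvalues in
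$[\lambda_0,\infty)$, so $0\leq\Delta_U(\lambda_0)\leq\Delta_U(0)$.

Let $C_\lambda$ be the adjugate of $-K-\lambda$. Its entry $C_\lambda(x,y)$ is
a sum over the permutations sending $y$ to $x$. Grouping them by their cycle
through $y$ gives
\[
C_\lambda(x,y)=\sum_\gamma K(\gamma_0,\gamma_1)\cdots
K(\gamma_{l-1},\gamma_l)\,\Delta_{S\setminus\gamma}(\lambda),
\]
where $\gamma=(\gamma_0,\dots,\gamma_l)$ runs over the self-avoiding paths
from $x$ to $y$. Therefore
\[
C_{\lambda_0}(x,y)\leq C_0(x,y)\leq C_0(y,y).
\]
The second inequality is the maximum principle for the non-negative function
$C_0(\cdot,y)$, which is $K$-harmonic outside $y$.

Since $\lambda_0$ is simple, $C_{\lambda_0}(x,y)$ is a non-zero constant times
$\varphi(x)\varphi(y)\eta(y)$, where $\eta$ is the reversible measure. In
particular $\Delta_{S\setminus\{y\}}(\lambda_0)=C_{\lambda_0}(y,y)>0$ for all
$y$, so $\lambda_0'>\lambda_0$. Moreover
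\begin{equation}\label{cof}
\frac{\varphi(x)}{\varphi(y)}
=\frac{C_{\lambda_0}(x,y)}{C_{\lambda_0}(y,y)}
\leq\frac{\Delta_{S\setminus\{y\}}(0)}{\Delta_{S\setminus\{y\}}(\lambda_0)}
=\prod_{n=0}^{N-2}\Bigl(1-\frac{\lambda_0}{\theta_n}\Bigr)^{-1},
\end{equation}
where $\theta_0\leq\dots\leq\theta_{N-2}$ are now the eigenvalues of the
submatrix of $-K$ indexed by $S\setminus\{y\}$. Take for $y$ a minimum point
of $\varphi$. It belongs to $O$, since otherwise $K[\varphi](y)\geq0$. So
$\theta_0\geq\lambda_0'$, while $\theta_n\geq\lambda_n$ by the min-max
principle, and the bound follows.
\end{proof}

We end with an example showing why the Friedrichs extension was identified
through its form in Lemma \ref{form}.

\begin{exa}
Take $b_x=d_x=x^4$. Then $\pi_x=x^{-4}$ and $c_x=1$, so \eqref{entrance} holds
and $\sum_n1/\lambda_n=\sum_{x\geq1}x^{-3}$. The function $h(x):=x$ belongs to
$\LL^2(\pi)$ and satisfies $K[h]=0$ pointwise. It thus lies in the kernel of
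the adjoint of $K|_\cF$, whereas the Friedrichs extension is injective. So,
contrary to a side remark in \cite{DM2}, an entrance boundary does not force
the self-adjoint extension to be unique (see \cite{IKMW} for the general
criterion, which goes back to Hamburger). Theorem \ref{main} concerns the
Friedrichs extension and is not affected.
\end{exa}

\end{document}
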